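# A short proof of Yun's optimal estimate for the field between two insulating spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun proved that the electric field on the shortest segment between two insulating unit spheres in $\mathbb R^3$, at distance $\epsilon$, is $O(\epsilon^{-(2-\sqrt2)/2})$, and that this rate is attained. We prove both statements by the maximum principle. One elementary formula provides a supersolution and a subsolution, each satisfying the Neumann condition exactly.

## 1. Introduction

Write $X=(x,y,z)$. Let $B_1,B_2$ be the unit balls centred at $(\mp(1+\epsilon/2),0,0)$, and let $\Omega=\mathbb R^3\setminus\overline{B_1\cup B_2}$. Let $\nu$ be the unit normal on $\partial\Omega$ pointing into $\Omega$. Given a harmonic function $H$ on $\mathbb R^3$, let $u$ be the solution of

$$
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u-H=O(|X|^{-2})\ \text{ as }|X|\to\infty. \tag{1}
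$$

For each fixed $\epsilon>0$ the solution is smooth up to $\partial\Omega$. Put

$$
\beta=2-\sqrt2,\qquad\text{so that}\qquad \beta^2-4\beta+2=0\quad\text{and}\quad \beta^2<\tfrac25<1-\beta .
$$

**Theorem** (Yun [10, Theorems 2.1 and 2.2]). *Let $0<\epsilon\le 1/5$ and $|x|\le\epsilon/2$.*

*(a) $|\nabla u(x,0,0)|\le C\epsilon^{-\beta/2}$, where $C$ depends only on $H$.*

*(b) If $H=y$, then $\partial_yu(x,0,0)\ge\frac1{12}\epsilon^{-\beta/2}$.*

Yun states this for small $\epsilon$, with unspecified constants.

### Previous results and proofs

Bao, Li and Yin [1] proved the upper bound $C\epsilon^{-1/2}$. To reach the sharp rate, Yun expands $u$ in infinitely many reflections and derives a functional equation on the axis. He controls the signs of four derivatives, approximates the equation by an ODE solved by series, and finishes with a recursion of about $\epsilon^{-1/2}$ steps.

Dong, Li and Yang [3] proved the sharp upper bound throughout the gap, in every dimension $n\ge3$. They flatten the gap, average across it, and use spherical harmonics, Moser iteration and a bootstrap. Their matching lower bound concerns the supremum of $|\nabla u|$ over $|X|<2\sqrt\epsilon$, for a problem in a bounded domain. See [4, 7] for general convex inclusions and [5] for a survey.

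Weinkove [9] introduced a maximum principle approach, which gave non-sharp exponents for $n\ge4$. Two preprints of 2026 pursue it.

* Chen [2] reproves the upper bound of [3] for equal balls, and his is the simplest proof of that bound known to us. He uses bispherical coordinates and expands in spherical harmonics. For each nonzero mode he builds a barrier from a singular ODE and proves a Bernstein-type derivative estimate. He then sums the modes using high-order estimates away from the gap. His theorem contains no lower bound.
* Ma [8] combines barriers for each mode with a local gradient estimate. The gradient lower bound there is stated at every point for every nontrivial solution. It cannot hold in that form, since an axisymmetric solution has $\nabla u=0$ at the ends of the segment. We therefore do not count it as a proof of (b).

### What is new

The contribution is the proof. It differs from the earlier ones in three ways.

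1. **An explicit subsolution gives (b)** at every point of the segment in a few lines, independently of (a). The same computation produces the supersolution.
2. **One reflection replaces the mode expansion and the derivative estimates.** The odd part of $u$ in $y$ vanishes on the segment, so a bound on its size is already a bound on $\partial_yu$ there.
3. **The supersolution is global.** No preliminary $\epsilon$-uniform estimate of $u$ is needed, inside or outside the gap.

The proof uses no series, ODE theory or iteration. Its only tools are the strong maximum principle, Hopf's lemma and the interior gradient estimate for harmonic functions [6, Theorem 3.5, Lemma 3.4, Theorem 2.10]. We do not reprove the gradient bounds of [2, 3] off the segment.

Several ingredients appear in earlier work. Our variable $s$ is $a\cot(\eta/2)$, where $\eta$ is the bispherical angle. The factor $s(s^2+a^2)^{-\beta/2}$, and an identity equivalent to (9) below, occur in [2, Lemma 3.4], where they serve to bound an ODE solution. The classical Stokes stream function is used for the axisymmetric mode in [2, §5]. Comparison with the linear function, and explicit subsolutions of an averaged ODE, occur in [3, §3].

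## 2. Two barriers

Put

$$
r=\sqrt{y^2+z^2},\qquad c=1+\frac\epsilon2,\qquad a=\sqrt{c^2-1},\qquad G=\overline\Omega\cap\{y>0\}.
$$

Then $a^2=\epsilon+\epsilon^2/4<1/4$, and

$$
|X|^2+a^2\ge 2c|x|\quad\text{on }\overline\Omega,\quad\text{with equality on }\partial\Omega. \tag{2}
$$

We use the maximum principle in the following form.

**Lemma 1.** *Let $D$ be relatively open in $G$. Let $v$ be smooth on $D$, with $\Delta v\ge0$ in $D$ and $\partial_\nu v\ge0$ on $D\cap\partial\Omega$. Suppose that $\limsup v\le0$ along every sequence in $D$ that tends to infinity or to a point outside $D$. Then $v\le0$.*

*Proof.* Otherwise $v$ attains a positive maximum, and the set where it does so is compact. By the strong maximum principle and Hopf's lemma, this set is also open in $G$. This is impossible, because $G$ is connected and not compact. ∎

### A variable adapted to both spheres

For $r>0$, define $s>0$ by

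$$
s-\frac{a^2}{s}=g:=\frac{|X|^2-a^2}{r}. \tag{3}
$$

The function $s$ is smooth on $G$. A dot will denote $s\,\frac{d}{ds}$.

**Lemma 2.** *Let $F$ be smooth and positive on $(0,\infty)$, and put $m=\dot F/F$ and $\Phi=F(s)\,y/r$. Then $\partial_\nu\Phi=0$ on $G\cap\partial\Omega$, and on $G$*

$$
r^2\Delta\Phi=(\dot m+m^2+bm-1)\,\Phi,\qquad\text{where } b=\frac{2rs}{s^2+a^2}. \tag{4}
$$

*Moreover, on $G$,*

$$
|X|^2\le s^2+a^2,\qquad 0\le1-\frac rs\le s^2+a^2. \tag{5}
$$

*Proof.* On the sphere centred at $(\pm c,0,0)$ we have $\nu=(x\mp c,y,z)$. Thus $\partial_\nu y=y$ and $\partial_\nu r=r$, and by (2),

$$
\partial_\nu(|X|^2-a^2)=2|X|^2-2c|x|=|X|^2-a^2 .
$$

So the quotients $g$ and $y/r$ have zero normal derivative, and hence so does $\Phi$.

In the variables $(x,r)$ we have $g_x=2x/r$ and $g_r=2-g/r$. Therefore

$$
r^2|\nabla g|^2=4x^2+(2r-g)^2=g^2+4a^2,\qquad r^2\Delta g=r^2g_{xx}+r(rg_r)_r=2r+g .
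$$

Put $t=\log(s/a)$, so that $g=2a\sinh t$ and the dot is $d/dt$. The two identities become

$$
r^2|\nabla t|^2=1,\qquad r^2\Delta t=\frac r{a\cosh t}=b .
$$

Since $y/r$ is the cosine of the angle around the $x$-axis, we get $r^2\Delta\Phi=(\ddot F+b\dot F-F)\,y/r$. This is (4).

Finally, (3) rearranges to $(1-r/s)(rs+a^2)=x^2$, so $r\le s$. It also gives $|X|^2\le rs+a^2\le s^2+a^2$. By (2), $|x|\le\frac12(|X|^2+a^2)\le rs+a^2$. Hence

$$
1-\frac rs=\frac{x^2}{rs+a^2}\le rs+a^2\le s^2+a^2 .\qquad∎
$$

It follows from (5) that

$$
\frac{2s^2}{s^2+a^2}-2s^2\le b\le\frac{2s^2}{s^2+a^2}. \tag{6}
$$

This explains the exponent. For $a\ll s\ll1$ we have $b\approx2$, and the positive root of $m^2+2m-1=0$ is $\sqrt2-1=1-\beta$.

### The barriers

Take

$$
F(s)=s\,(s^2+ka^2)^{-\beta/2}(1+s)^\lambda,\qquad \Phi=F(s)\,\frac yr . \tag{7}
$$

Write $\Phi_+$ for the choice $(k,\lambda)=(1,-\frac13)$ and $\Phi_-$ for the choice $(k,\lambda)=(2,1)$.

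Let $X=(x,y,0)$ with $|x|\le\epsilon/2$, and let $y\downarrow0$. Since $x^2\le a^2/2$, (3) shows that $s\to0$ and $s/r\to a^2/(a^2-x^2)\in[1,2]$. As $\epsilon\le ka^2\le4\epsilon$, it follows that

$$
\tfrac12\,\epsilon^{-\beta/2}\le\lim_{y\downarrow0}\frac{\Phi_\pm(x,y,0)}y\le2\,\epsilon^{-\beta/2}. \tag{8}
$$

**Lemma 3.** *The following hold on $G$.*

*(i) $\Delta\Phi_+\le0$ everywhere, and $\Delta\Phi_+\le-y/(12r^3)$ where $s\ge1$.*

*(ii) $\Delta\Phi_-\ge0$ where $s\le\frac12$.*

*Proof.* For the function (7) we have $m=p+\mu$, where

$$
p=1-\beta\sigma,\qquad \sigma=\frac{s^2}{s^2+ka^2}\in(0,1),\qquad \mu=\frac{\lambda s}{1+s}.
$$

Since $\dot\sigma=2\sigma(1-\sigma)$ and $2-4\beta=-\beta^2$,

$$
\dot p+p^2+2\sigma p-1=\sigma(2-4\beta+\beta^2\sigma)=-\beta^2\sigma(1-\sigma). \tag{9}
$$

Also $\dot\mu=\mu/(1+s)$. So (4) becomes

$$
\frac{r^2\Delta\Phi}{\Phi}=-\beta^2\sigma(1-\sigma)+(b-2\sigma)m+\mu N, \tag{10}
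$$

where

$$
N=\frac{1+\lambda s}{1+s}+2+2(1-\beta)\sigma\ \ge\ 2+\lambda .
$$

(i) Here $m\ge1-\beta-\frac13>0$, $\mu<0$ and $N>1$. Also $b\le2\sigma$ by (6). So the right side of (10) is at most $\mu<0$.

If $s\ge1$, then $\mu\le-\frac16$. Moreover $F$ is increasing because $m>0$, so $F(s)\ge F(1)\ge\frac12$. Hence $\Delta\Phi_+\le-y/(12r^3)$.

(ii) Here $\beta^2<1-\beta\le m\le2$, $\mu>0$ and $N\ge3$. By (6),

$$
b-2\sigma\ge\frac{2a^2s^2}{(s^2+a^2)(s^2+2a^2)}-2s^2\ge\sigma(1-\sigma)-2s^2 .
$$

So the right side of (10) is at least

$$
(m-\beta^2)\,\sigma(1-\sigma)-4s^2+\frac{3s}{1+s},
$$

which is nonnegative for $s\le\frac12$. ∎

## 3. Proof of the theorem

### The lower bound (b)

Let $H=y$. The odd part of $u$ in $y$ also solves (1), and it has the same $y$-derivative on the axis. So we may assume that $u$ is odd in $y$.

The function $y-u$ is harmonic and vanishes on $\{y=0\}$ and at infinity. On $G\cap\partial\Omega$ it satisfies $\partial_\nu(y-u)=y>0$. Lemma 1 gives $u\ge y$ on $G$.

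Let $D=G\cap\{s<\frac12\}$, which is bounded by (5). Where $s\le\frac12$, (5) also gives $s/r\le2$, so

$$
0<\Phi_-\le3y\,(s^2+2a^2)^{-\beta/2}.
$$

Thus $\Phi_-\to0$ as $y\to0$ in $D$, and $\Phi_-\le6y\le6u$ on $G\cap\{s=\frac12\}$. By Lemmas 2 and 3(ii), Lemma 1 applies to $\Phi_--6u$, and gives

$$
u\ge\tfrac16\Phi_-\quad\text{in }D.
$$

For $|x|\le\epsilon/2$ and small $y>0$, the point $(x,y,0)$ lies in $D$. Divide by $y$ and let $y\downarrow0$. By (8), $\partial_yu(x,0,0)\ge\frac1{12}\epsilon^{-\beta/2}$. ∎

### The upper bound (a): the derivatives $\partial_y u$ and $\partial_z u$

Fix a smooth function $\chi$ with $\chi=1$ for $|X|\le3$ and $\chi=0$ for $|X|\ge4$. Then $f=\Delta(\chi H)$ is smooth, independent of $\epsilon$, and supported in the shell $A=\{3\le|X|\le4\}$. Put

$$
h=u-H+\chi H,\qquad w(x,y,z)=h(x,y,z)-h(x,-y,z).
$$

We have $\Delta h=f$, and $h=u$ for $|X|\le3$. Hence $\partial_\nu w=0$ on $\partial\Omega$, and $w$ vanishes on $\{y=0\}$ and at infinity. On $G$,

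$$
\Delta w=0\ \text{ outside }A,\qquad |\Delta w|\le2\|\partial_yf\|_\infty\,y\ \text{ in }A .
$$

In $G\cap A$ we have $r\le4$, and $s\ge1$ by (5). So Lemma 3(i) gives $|\Delta w|\le-K\Delta\Phi_+$ on all of $G$, with $K=24\cdot4^3\|\partial_yf\|_\infty$. Since $\Phi_+>0$ and $\partial_\nu\Phi_+=0$, Lemma 1 applies to $\pm w-K\Phi_+$, and gives

$$
|w|\le K\Phi_+\quad\text{on }G.
$$

As $y\downarrow0$ we have $w(x,y,0)/y\to2\partial_yu(x,0,0)$. By (8),

$$
|\partial_yu(x,0,0)|\le K\epsilon^{-\beta/2}\qquad\text{for }|x|\le\epsilon/2 .
$$

Interchanging $y$ and $z$ bounds $\partial_zu$ in the same way.

### The upper bound (a): the derivative $\partial_x u$

We show that $|\partial_xu|\le2M$ on the segment, where $M=\max_{|X|\le3}|\partial_xH|$.

Let $v=u-H$. Define a vector field $J=(J_1,J_2,J_3)$ by $J=\nabla v$ in $\overline\Omega$ and $J=-\nabla H$ in the balls. By the Neumann condition, its normal component is continuous across the spheres. So $J$ is divergence free in $\mathbb R^3$. Its flux through a disc centred on the axis,

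$$
\psi(x,r)=\iint_{y^2+z^2<r^2}J_1(x,y,z)\,dy\,dz ,
$$

is continuous on $\{r\ge0\}$ by dominated convergence.

On $\Omega'=\{(x,r):r>0,\ (x,r,0)\in\Omega\}$, let $\bar v(x,r)$ be the mean of $v$ over the rim of this disc. Then

$$
\psi_r=2\pi r\,\bar v_x,\qquad \psi_x=-2\pi r\,\bar v_r . \tag{11}
$$

The first identity follows from the definition. The second is the divergence theorem on the cylinder between two nearby discs of radius $r$. Consequently the operator $L=\partial_x^2+\partial_r^2-r^{-1}\partial_r$ annihilates $\psi$ in $\Omega'$. It also annihilates $r^2$.

On $\partial\Omega'$, either $r=0$ or the disc lies in one of the balls, so $|\psi|\le\pi Mr^2$ there.

At infinity, (1) and the interior gradient estimate give $\nabla v=O(|X|^{-3})$. So $\nabla\psi=O(|X|^{-2})$ by (11). Integrating from the axis along the semicircle $x^2+r^2=R^2$ shows that $\psi=O(1/R)$ on it. Thus $\psi\to0$ at infinity.

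By the strong maximum principle for $L$, neither of the functions $\pm\psi-\pi Mr^2$ can have a positive maximum in $\Omega'$. Hence $|\psi|\le\pi Mr^2$ in $\Omega'$. Divide by $\pi r^2$ and let $r\downarrow0$. This gives $|\partial_xv(x,0,0)|\le M$, and so $|\partial_xu(x,0,0)|\le2M$, for $|x|\le\epsilon/2$.

Together with the bounds on $\partial_yu$ and $\partial_zu$, this proves (a). ∎
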